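\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{On the Unpredictability of the Hegselmann-Krause System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hegselmann-Krause model, $n$ agents hold opinions in $\R^d$, and each repeatedly adopts the mean of the opinions within distance one of its own. The process is known to stop after polynomially many steps. We ask where it stops when $n$ is large and the initial opinions are drawn independently from a given distribution, and we prove that this question is undecidable. In a fixed dimension, and for finite rational mixtures of point masses and uniform distributions on segments, no algorithm can tell whether the final majority lies on the left or on the right with probability tending to one. The result concerns the standard model, with a single confidence radius and symmetric interactions.
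\end{abstract}

\section{Introduction}

The Hegselmann-Krause (HK) system~\cite{HK02} is a basic model of opinion formation in which the opinions themselves determine who listens to whom. Two questions have driven its study: how long it runs, and where it ends.

Much is known about the first. Bhattacharyya, Braverman, Chazelle and Nguyen~\cite{BBCN} proved that the running time is polynomial, and $O(n^3)$ on the line. Martinsson~\cite{Mar16} obtained $O(n^4)$ in every dimension, and Ye and Goel~\cite{YG26} recently showed that the cubic bound on the line is tight.

The second question is usually asked of a large random population. Its best known instance is the 2R conjecture~\cite{BHT07} on the spacing of the final clusters when opinions are uniform on an interval, which is the problem that closes~\cite{BBCN}. For general distributions, Blondel, Hendrickx and Tsitsiklis~\cite{BHT09} proposed to understand the outcome through a continuum of agents and a stability criterion for equilibria. A general theory seemed plausible. Diffusive influence systems can be Turing complete~\cite{Cha15}, and HK systems with unequal radii can cycle~\cite{ET26}, but the standard model has symmetric interactions and a monotone energy, and it always stops.

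We show that there is no effective theory of this kind. Call a distribution on $\R^d$ \emph{simple} if it is a finite mixture, with rational weights, of point masses at rational points and uniform distributions on segments with rational endpoints. Draw $n$ agents independently from $\mu$ and run the system until it stops. We say that $\mu$ \emph{leans right} if, with probability tending to one as $n\to\infty$, at least $66\%$ of the agents end at a single point whose first coordinate is at least $1/10$. It \emph{leans left} if the same holds with first coordinate at most $-1/10$.

\begin{theorem}\label{thm:main}
There is a dimension $d$ such that no decidable set of simple distributions on $\R^d$ contains all those that lean right and none of those that lean left. In particular, it is undecidable whether a simple distribution on $\R^d$ leans right.
\end{theorem}

Simulation cannot get around this, because one cannot know how many agents are enough.

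\begin{corollary}\label{cor:size}
In this dimension, there is no computable function $n_0$ on simple distributions such that, whenever $\mu$ leans to one side, the corresponding outcome has probability at least $2/3$ for all $n\ge n_0(\mu)$.
\end{corollary}

The difficulty is that a convergent system in a bounded region has no evident place to store an unbounded computation. We store it in the small masses that remain between the clusters. The sharp confidence threshold converts mass into length: a tight group whose unit spheres cut a thin curve of agents is contracted by a factor proportional to the mass of that curve. It also converts length into mass: the agents that see only part of a tight group have mass proportional to its length, and in one step they are stretched into a new curve. Alternating the two conversions lets us add and multiply masses, and their logarithms simulate a counter machine.

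Several ingredients have precedents. Running counter programs by iterated sums and maxima is due to Balaji et al.~\cite{BKNPS}; we need a version that tolerates errors. The output is delivered by a small mass that pulls two large clusters together, which is the instability studied in~\cite{BHT09}. A continuum in which a thin connecting layer survives forever was constructed by Wedin and Hegarty~\cite{WH}. To control the finite system after the output, we use a weighted form of the energy of Roozbehani, Megretski and Frazzoli~\cite{RMF08}, in the manner of a virial identity.

\section{Preliminaries}

We say that $x$ \emph{sees} $y$ if $|x-y|\le1$ in the Euclidean norm. For a finite measure $\mu$ of compact support, let $T_\mu(x)$ be the center of mass of the part of $\mu$ that $x$ sees, or $x$ itself if that part is zero. The HK system moves the agent at $x$ to $T_{\mu_t}(x)$, so $\mu_{t+1}$ is the image of $\mu_t$ under $T_{\mu_t}$. Empirical measures give the system with $n$ agents. Multiplying $\mu_0$ by a constant does not affect the motion, so we normalize only at the end.

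\begin{proposition}[\cite{BBCN,Mar16}]\label{prop:stop}
A system of $n$ agents stops within $O(n^4)$ steps. In its final configuration, agents that see each other coincide.
\end{proposition}

Call $\mu$ \emph{tie-free} if the pairs at distance exactly $1$ have $\mu\otimes\mu$-measure zero.

\begin{proposition}\label{prop:cont}
Suppose that $\nu^n_0\to\mu_0$ weakly, with supports in a common compact set, and that $\mu_0,\dots,\mu_{t-1}$ are tie-free. Then $\nu^n_t\to\mu_t$ weakly.
\end{proposition}
\begin{proof}
It suffices to treat $t=1$. For $\mu_0$-almost every $x$, the unit ball about $x$ has positive mass and its boundary has none. For such $x$, we have $T_{\nu_0^n}(x_n)\to T_{\mu_0}(x)$ whenever $x_n\to x$. Now apply the extended continuous mapping theorem.
\end{proof}

\begin{proposition}[\cite{Kle52,Min67}]\label{prop:machine}
There is a counter machine $\M$, with two halting states $+$ and $-$, such that no decidable set contains all inputs $w\in\mathbb N$ on which $\M$ reaches $+$ and none on which it reaches $-$.
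\end{proposition}

We fix $\M$ and regard its halting states as absorbing.

An \emph{arc of mass $m$} is a $C^2$ curve $\alpha:[0,1]\to\R^3$ with $\alpha'\neq0$, carrying $m$ times the image of Lebesgue measure. Its length is $|\alpha|$ and its \emph{distortion} is $\kappa(\alpha)=\max|\alpha''|/|\alpha'|$. Its mass per unit length is constant up to a factor $e^{\kappa(\alpha)}$. We reparametrize subarcs affinely, so a subarc with a fraction $\theta$ of the mass has distortion at most $\theta\kappa(\alpha)$. The next lemma gives both of the conversions described above. Its constants are absolute.

\begin{lemma}\label{lem:cross}
Let $\alpha$ be an arc, and let $\beta_k$ be one or two further arcs, of masses $m_k$. Assume that all have length and distortion at most $1$. Suppose that the unit sphere about each $\alpha(s)$ meets $\beta_k$ in a single point $b_k(s)=\beta_k(\phi_k(s))$. Suppose also that, apart from portions of the $\beta_k$, all points of $\alpha$ see the same set of agents, of mass $Q\ge\max m_k$. Put $n_k=b_k-\alpha$ and $x=T_\mu\circ\alpha$, and assume
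\[
|n_k\cdot\alpha'|\ge|\alpha'|/4,\qquad |n_k\cdot\beta_k'(\phi_k)|\ge|\beta_k'(\phi_k)|/4,\qquad |b_k-x|\ge1/4 .
\]
Then $x'=\sum_k(n_k\cdot\alpha')G_k$, where $G_k$ is a positive multiple of $b_k-x$ and
\[
|n_k'|+\frac{|G_k'|}{|G_k|}=O(\zeta),\qquad
\zeta:=|\alpha|\Big(1+\sum_k\frac{\kappa(\beta_k)+m_k/Q}{|\beta_k|}\Big).
\]
If the sum for $x'$ has one term, or two terms at an acute angle, then $x$ is an arc of distortion $O(\kappa(\alpha)+\zeta)$ and length $\Theta\big(|\alpha|\sum_k m_k/(Q|\beta_k|)\big)$.
\end{lemma}
\begin{proof}
By the implicit function theorem, $\phi_k$ is $C^2$. Differentiating $|n_k|^2=1$ gives $\phi_k'=(n_k\cdot\alpha')/(n_k\cdot\beta_k')$, which is $O(|\alpha|/|\beta_k|)$. The fraction $\theta_k$ of $\beta_k$ that is seen has derivative $(n_k\cdot\alpha')/|n_k\cdot\beta_k'|$. Differentiating the center of mass gives the formula for $x'$, with
\[
G_k=\frac{m_k\,(b_k-x)}{|n_k\cdot\beta_k'|\,\big(Q+\sum_l m_l\theta_l\big)},\qquad |G_k|=\Theta\Big(\frac{m_k}{Q|\beta_k|}\Big).
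\]
Both $b_k'$ and $n_k'$ are $O(|\alpha|)$, and $x'=O(\zeta)$. Hence the numerator of $G_k$ and both factors of its denominator have relative derivative $O(\zeta)$. Under the last hypothesis, $|x'|=\Theta(|\alpha'|\sum|G_k|)$, while $|x''|=O(\kappa(\alpha)+\zeta)\,|\alpha'|\sum|G_k|$.
\end{proof}

\section{Computing with Sums and Minima}

We begin with the recurrence that the logarithms of the masses will obey. A \emph{wiring} consists of four maps $a^+,b^+,a^-,b^-$ from a set $\{-N,\dots,N\}$ to itself, all vanishing at $0$. Let $y^0$ be a vector indexed by this set, with $y^0_0=0$. A \emph{$K$-solution} consists of real sequences $y_j(t)$ and $y^\pm_j(t)$ such that $y_0\equiv0$, $y_j(t)=y^0_j$ for $t\le0$, and
\begin{equation}\label{eq:rec}
\big|y_j^\pm(t)-y_{a^\pm(j)}(t-2)-y_{b^\pm(j)}(t-3)\big|\le Kt,\qquad
\big|y_j(t)-\min\big(y_j^+(t),y_j^-(t)\big)\big|\le K
\end{equation}
for $t\ge1$.

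\begin{lemma}\label{lem:compute}
There are a wiring, two indices $j_+,j_-$ and an integer $P$ with the following property. From an integer $K\ge1$ and an input $w$, one can compute a nonnegative integer vector $y^0$ such that, for every $K$-solution defined up to time $t\ge1$, the difference
\[
\Delta_\pm(t)=y^\pm_{j_\pm}(t)-y^\mp_{j_\pm}(t)
\]
is at most $-K$ if $\M$ is in state $\pm$ after $\lceil(t-2)/P\rceil$ steps, and at least $K$ otherwise.
\end{lemma}
\begin{proof}
\emph{A robust simulation.} Use a variable $u$ as a unit, a variable $q_s$ for each state, a variable $c_i$ for each counter, and two outputs $o_\pm$. Suppose that each $q_s/u$ is within $1/10$ of the indicator of the current state, and each $c_i/u$ is within $1/10$ of its counter. Applying $x\mapsto\min(u,\max(0,3x-u))$ to these variables gives the state and the zero tests exactly, as bits in $\{0,u\}$. With $\min$ and $x\mapsto u-x$ we can compute any Boolean function of such bits. In particular, we obtain bits $\hat q_s$ for the next state and bits $I_i,D_i$ for increments and decrements. Define the map $F$ by
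\[
u\mapsto2u,\qquad q_s\mapsto2\hat q_s,\qquad c_i\mapsto2(c_i+I_i-D_i),\qquad o_\pm\mapsto2u-4\hat q_\pm .
\]
It is a circuit over $+$, $-$ and $\min$.

Start from the exact encoding of the input with $u=o_\pm=U$, and allow additive errors $O(Kk)$ in the $k$th iteration. Let $U$ be a large multiple of $K(w+1)$. The $k$th unit then satisfies $u_k\ge U(3/2)^k$. The ratios $q_s/u$ and $o_\pm/u$ have error $O(Kk/u_k)$. The error of $c_i/u$ grows in iteration $k$ by $O(Kk(w+k)/u_k)$, and these terms sum to less than $1/10$. By induction the simulation is correct forever. Moreover, $o_\pm\le-u/2$ in state $\pm$, and $o_\pm\ge u/2$ otherwise.

\emph{Removing subtraction.} Represent each quantity as a difference $x=x'-x''$. Addition is done componentwise, negation swaps the components, and
\[
\min(x,z)=\min(x'+z'',\,z'+x'')-(x''+z'').
\]
Thus $F$ is represented by a circuit with gates $\min(p+q,r+s)$ and the constant $0$. Pad it with copies so that it has $D$ layers, and identify its last layer with its inputs.

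\emph{Timing.} By using the index $0$, recurrence \eqref{eq:rec} can copy a sequence with delay $2$ or $3$. Copy $p,r$ with delay $3$ and use the copies as $a^+,a^-$. Copy $q,s$ with delay $2$ and use the copies as $b^+,b^-$. This realizes a gate with delay exactly $5$.

In $y^0$, give the last layer the initial encoding, and give every other index the value computed for it from that encoding. With $P=5D$, the represented vector satisfies $z(t)=F(z(t-P))+O(Kt)$ for $t\ge1$. Finally, let $a^\pm(j_\pm)$ and $a^\mp(j_\pm)$ be the indices of $o_\pm'$ and $o_\pm''$, and let both $b$'s vanish at $j_\pm$. Then $\Delta_\pm(t)=o_\pm(t-2)+O(Kt)$, which proves the lemma.
\end{proof}

\section{The Construction}

Fix the wiring. The other parameters are chosen in the following order: a large integer $\tau$, a small $\ell>0$, a much smaller $\eps>0$, and a large multiple $\Lambda$ of $2^\tau$. None depends on the input. Put $\lambda=\ell^2$ and $r=\ell^{2/3}$, and take all parameters rational. Note that $r^2\ll\ell\ll r$.

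From now on, constants in $O(\cdot)$ are independent of $\ell,\eps,\Lambda$, and $o(\cdot)$ refers to $\ell\to0$ with the later parameters chosen accordingly. The letter $C$ and the constants in $\asymp$ may depend on $\ell$ and $\eps$, but not on $\Lambda$. A quantity is \emph{negligible} if it tends to $0$ as $\Lambda\to\infty$. All estimates are uniform in $t$ and $y^0$.

In outline, a \emph{generator} emits small pieces of mass at every step. The pieces pass through a \emph{hub} near the origin, where their lengths are multiplied by masses stored on two \emph{boards}. They then rewrite the boards and are discarded. A second generator keeps the boards much lighter than the pieces.

\subsection{Pins and drains}

All moving parts lie in $V=\R^3$, the span of the first three coordinates. They are steered by \emph{devices}. A device has a ball $B(c,\rho)\subset V$ with $\rho\le1/2$, a mass $W$, and its own additional coordinate direction $e\perp V$.
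\begin{itemize}
\item A \emph{pin} consists of two atoms of mass $W/2$ at $c\pm\sqrt{1-\rho^2}\,e$.
\item A \emph{drain} is one atom of mass $W$ at $c+\sqrt{1-\rho^2}\,e$.
\end{itemize}
The dimension $d$ is three plus the number of devices. Distinct atoms of devices are at distance at least $\sqrt{3/2}$, and a point of $V$ sees a device exactly when it lies in the device's ball.

Two pins will have mass $1$. The other devices have masses $\eps^{-1},\eps^{-2},\dots$, in an order given below. When these devices dominate what an agent sees, it moves to within $O(\eps)$ of the center of mass of the heaviest one. The measure will be symmetric under reflection in the direction of each pin, so an agent leaves $V$ only through a drain.

\subsection{Generators, boards and parties}

\paragraph{Generators.} Let $f=(1,2,2)/3$, and put
\[
p_1=-f/5,\quad u_1=-f,\qquad p_2=(4/5-\lambda)f,\quad u_2=f .
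\]
On generator $i\in\{1,2\}$, the point with \emph{coordinate} $x$ is $p_i+x\lambda u_i$. The generator has three parts:
\begin{itemize}
\item a pin of mass $1$ with ball $B(p_i,1/100)$;
\item a \emph{rod}, which is a very short arc of mass $3\lambda$ at $p_i+(1+3\lambda/2)u_i$;
\item a \emph{filament}, which is a very light arc from coordinate $0$ to coordinate $3$.
\end{itemize}
Its \emph{window} is the range $1.4<x<1.6$. Coordinate $x$ on one generator sees coordinate $x'$ on the other exactly when $x+x'\le1$.

\paragraph{Boards.} On board $\pm$, the point at \emph{height} $y$ is $\pm(1+y\ell)e_1$. Put $H=N+1/2$. For $|j|\le N$, \emph{slot} $j$ is the unit interval of heights centered at $\pm j$. The \emph{feeder} is $[H,H+3]$, and the \emph{window} is $(H+1,H+2)$. The \emph{joints} are the heights $H+3$ and $H,H-1,\dots,-H-3$. Since $r^2=o(\ell)$, the unit sphere about $(\xi\ell,O(r),O(r))$ meets board $\pm$ at height $\pm\xi+o(1)$, and the center of that sphere sees the lower heights. In particular, for $\xi=j$ the sphere cuts slot $j$ of both boards.

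\paragraph{Parties.} Three atoms $X,Y,Z$ of equal mass lie at $(-1.6,10,0)$, $(0,10,0)$ and $(1.6,10,0)$. Each is $1/\eps$ times as heavy as the heaviest device. Together they carry a fraction $1-O(\eps)$ of the mass.

\medskip
The \emph{landmarks} are $0$, $\pm e_1$, $-f/5$, $4f/5$, $-6f/5$, $9f/5$ and the \emph{midpoints} $(\pm0.8,10,0)$. The only unit distances among them are from the origin to a board, between the generators, and from a generator to its rod. Neither board sees a rod.

\subsection{Routes}

A \emph{route} is a sequence of \emph{stations} $s_1,\dots,s_\tau\in V$. For $i\ge2$ there is a pin centered at $s_i$, whose ball contains $s_i$, its neighbors on the route, and no other station. The masses of these pins increase along the route, so mass advances one station per step. Except on the output routes, there is a small drain centered at $s_\tau$.

There are six \emph{long routes}. They follow disjoint smooth simple curves that avoid the landmarks. Their stations are nearly equally spaced, and their pins have radius $3/2$ times the spacing. Any sufficiently large $\tau$ will do.
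\begin{itemize}
\item Each board has two \emph{anchor routes}. They start near generator 1 and end at $q+e_2/3$ and $q-e_2/3$, where $q$ is the point at height $H+3$ of that board.
\item The \emph{output route} of board $\pm$ starts near that board and ends at $(\pm0.8,9.05,0)$. Its part with second coordinate above $8$ is parallel to $e_2$. One more pin, of radius slightly above $0.4$, moves mass from its last station to the \emph{exit station} $(\pm0.8,9.45,0)$.
\end{itemize}

The remaining routes lie in the hub. The $k$th of them has stations $s_i=(\xi_i\ell,\,ir,\,3kr)$, pins of radius $3r/2$ and a drain of radius $r/2$. Board $\pm$ owns the following ones.
\begin{itemize}
\item Each slot $j$ has a \emph{carrier route}, with $\xi_{\tau-1}=a^\pm(j)$, $\xi_{\tau-2}=b^\pm(j)$, and $\xi_i=0$ for $i<\tau-2$. So does the feeder, which we index by $j=*$, with $a^\pm(*)=b^\pm(*)=0$.
\item The \emph{comparator route} has $\xi_1=j_\pm$ and $\xi_i=0$ for $1<i<\tau$. It has a second entrance $s_1'=s_1+(r/10)e_2$, which lies in the same balls as $s_1$.
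\end{itemize}
On these routes $\xi_\tau=\pm\eta$, with fixed distinct values $\eta\in(H+1,H+2)$. The values decrease in the following order: the feeder, the slots from highest to lowest, the comparator.

\subsection{Cutters}

We divide each generator and each board, outside its window, into intervals, and we assign a target station to each interval.

On generator 1, a \emph{piece of size $\sigma$} is an interval of coordinates of length $\sigma/10$. Inside $(1/4,3/4)$ we place a piece of size $1/2$ for each anchor route, one of size $3\ell$ for each feeder's carrier route, and one of size $\ell$ for each slot's carrier route. Each targets the first station of its route. Inside $(1.1,1.3)$ we place two pieces for each comparator: one of size $2\ell$ with target $s_1$, and one of size $\ell$ with target $s_1'$. On each board, the interval $[-H-5/2,-H-3/2]$ targets the first station of the output route. Every remaining interval targets its own \emph{waste station}, which carries a small drain.

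The \emph{cutter} of an interval is a pin centered at its target, whose boundary sphere passes through the endpoint of the interval nearer the window. Targets outside the hub are chosen within $1/20$ of the relevant landmark. Their displacement from it has a nonzero component along the generator or board, pointing from the window toward the interval. The hub targets are also on the correct side. Each cutter's sphere is therefore transversal, and its ball covers exactly that interval and those beyond it on the same side.

On each side of a window, we make the cutters heavier as their intervals get farther from the window. All route pins are heavier than all cutters, and all drains are heavier still. Each interval is then sent to its target. The window of a board lies in no ball, and the window of a generator lies only in the ball of its pin of mass $1$.

Outside the hub we choose the stations in general position, before fixing $\ell$. In the limit $\ell=0$, none should be at distance exactly $1$ from another or from a landmark, and none should lie on the boundary of a ball. The prescribed endpoints are compatible with this, by direct calculation. The balls of the long routes and of the waste drains contain no landmark. Finally, we perturb the radii by less than $\lambda^3$ so that all atoms are at rational points.

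\subsection{The initial measure}

Write $g_i(t)$ for the mass of filament $i$ and $w_i(t)$ for the length of rod $i$. Write $m_j^\pm(t)$ for the mass of the arc on slot or feeder $j$ of board $\pm$, and put $m_j=m_j^++m_j^-$. Let $\Lambda_1=\Lambda$ and $\Lambda_2=8^\tau\Lambda$. For $t\le0$ define
\[
g_i(t)=w_i(t)=2^{-\Lambda_i2^t},\qquad m_j^\pm(t)=g_2(0)\,2^{-y_j^0},\qquad m_*^\pm(t)=g_2(0).
\]
At time $0$, the rods, filaments, slots and feeders are uniform straight segments with these masses and lengths. The rods are parallel to $f$.

Station $i$ of an anchor or carrier route with piece size $\sigma$ holds mass $\sigma g_1(-i)$. On an anchor route this mass is an atom. On a carrier route it is a segment parallel to $e_1$, of length $L_i(0)$, where
\begin{equation}\label{eq:length}
L_i(t)=g_2(t-i)\prod_{k=1}^{i-1}m_{\xi_k}(t-i+k).
\end{equation}
All other stations are empty. Together with the devices and the parties, this defines $\mu_0$. After normalization it is a simple distribution, computable from $y^0$. Its support lies in a ball whose radius does not depend on $\ell,\eps,\Lambda$ or $y^0$.

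\section{The Dynamics of the Continuum}

\begin{theorem}\label{thm:continuum}
The parameters and a constant $K$ can be chosen so that the following holds for every input $w$, with $y^0$ given by Lemma~\ref{lem:compute}. If $\M$ does not halt, the parties never move. If $\M$ reaches $-$, there is a first time $T$ at which $X$ sees $Y$. The measures $\mu_t$ with $t<T$ are tie-free. At time $T$, the party $Z$ has not moved, and $(X+Y)/2$ is within a negligible distance of $(-0.8,10,0)$. The mirror statement holds if $\M$ reaches $+$.
\end{theorem}

\begin{proof}
Call the mass that has already spent a step near a midpoint the \emph{bridge}. Call the mass in $V$ other than the rods, the parties and the bridge the \emph{moving mass}. We show by induction that the following hold at each time $t$, up to and including the first time that two parties see each other.
\begin{enumerate}
\item[(1)] The rods and the atoms of the devices are within a negligible distance of their initial positions. All other mass outside $V$ is within $O(\eps)$ of the atom of a drain.
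\item[(2)] The rods are arcs of negligible distortion. Each filament is an arc of distortion $O(\lambda)$, within a negligible distance of its line, from coordinate $o(1)$ to $3+o(1)$. Their directions are within $o(1)$ of $\pm f$. Both $\log_2g_i(t)$ and $\log_2w_i(t)$ are within $C2^t$ of $-\Lambda_i2^t$.
\item[(3)] Each slot and feeder is occupied, up to an error $o(\ell)$ in position, by an arc of distortion $o(1)$. Its direction is within $o(1)$ of $\pm e_1$, and its mass is at most $g_2(t-\tau-1)$.
\item[(4)] Station $i$ of an anchor, carrier or comparator route holds, within $O(\eps)$, the mass cut for that route at time $t-i$. If $t<i$, it holds the corresponding initial mass. On a carrier route, this is an arc of distortion $O(\lambda)$ and length $\asymp L_i(t)$, with direction within $o(1)$ of $\pm f$ or $\pm e_1$. On a comparator route it is a pair of atoms, if $t\ge i$.
\item[(5)] All other moving mass is within $o(\lambda)$ of an end of a filament, within $o(\ell)$ of a joint, or within $O(\eps)$ of a waste, output or exit station or a midpoint. The parties and the bridge behave as in Step 6 below.
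\end{enumerate}
These hold at time $0$. Assume them up to time $t$.

\paragraph{Step 1: Masses and transport.}
By (2), the pieces cut at time $t-\tau$ have masses proportional to their sizes, up to a factor $1+O(\lambda)$. The constant of proportionality is $\asymp g_1(t-\tau)$. These pieces are now at the last stations of their routes. All other moving mass descended from generator 1 is at most $Cg_1(t-\tau+1)$.

Moving mass descended from generator 2 or a board was on a filament, slot or feeder at most $\tau+3$ steps ago. By (3), it is at most $Cg_2(t-3\tau)\le g_1(t-\tau+1)$. Hence the rest of the moving mass is negligible \emph{relative to} each piece at a last station. The total moving mass is at most $Cg_1(t-\tau)$, and its sum over all times is negligible.

An atom of a pin, or a rod, sees only itself and moving mass. The same is true of the cluster at a drain, if we count the latest arrivals as moving. Their accumulated displacements are therefore negligible. So the cutters, routes and drains act as designed. This gives (1), and the positions of all mass outside the windows, apart from the exits and midpoints, which are treated in Step 6.

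\paragraph{Step 2: Generators.}
Apply Lemma~\ref{lem:cross} with $\alpha$ a rod and $\beta_1$ its filament. We get $w_i(t+1)\asymp w_i(t)g_i(t)$ and $\zeta\le Cw_i(t)$. Let $n_s,G_s$ denote the vectors of the lemma at time $s$. Iterating its formula, the derivative of the new rod is
\[
(n_0\cdot\alpha_0')(n_1\cdot G_0)\cdots(n_t\cdot G_{t-1})\,G_t ,
\]
where $\alpha_0'$ is constant. Relative derivatives add, so the distortion of the new rod is at most $C\sum_{s\le t}w_i(s)$, which is negligible.

An agent in the window sees the pin of mass $1$, a fraction $\theta$ of the rod, and negligible other mass. It moves to coordinate $3\theta+O(\lambda)$, within a negligible distance of the line. Agents with $\theta=0$ or $\theta=1$ go to the two ends. Those whose spheres cut the rod form a subarc near coordinate $3/2$, of length $\Theta(w_i(t))$ and negligible distortion. They see nothing of the other filament.

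The image of this subarc is the new filament, so $g_i(t+1)\asymp g_i(t)w_i(t)$. Apply Lemma~\ref{lem:cross} to the subarc, with $\beta_1$ the rod and $m_1/Q\le3\lambda$. It bounds the new distortion by $O(\lambda)$, with an absolute constant. The two recurrences for $g_i$ and $w_i$ give the rest of (2).

\paragraph{Step 3: Carriers.}
The spheres about a carrier's piece cut filament 2 in its interior and meet no other mass. By Lemma~\ref{lem:cross}, the piece arrives at its first station as an arc of length $\asymp g_2(t)$ and distortion $O(\lambda)$, with direction within $o(1)$ of $\pm f$.

At station $i<\tau$, the spheres about the carrier cut slot $\xi_i$ of both boards and nothing else. For board $\pm$, both $n_k$ and $G_k/|G_k|$ are within $o(1)$ of $\pm e_1$. Since $f\cdot e_1=1/3$, the transversality hypotheses hold. The two terms $(n_k\cdot\alpha')G_k$ point in almost the same direction, namely that of $(\alpha'\cdot e_1)e_1$. Thus the length is multiplied by a factor $\asymp m_{\xi_i}(t)$. Here $\zeta$ is negligible, so the bound on the distortion grows by an absolute factor at each of the fewer than $\tau$ stations. This proves (4) for the carriers.

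\paragraph{Step 4: Boards.}
An agent in the window of a board sees no device, rod or party. It sees the two anchor pieces of its board, of total size $1$, centered at height $H+3$. It also sees some of the mass at the last stations in the hub, of total size $v\ell$, say. Everything else is relatively negligible by Step 1. So the agent moves to height $H+3-v$, with an error $O(\lambda+\ell r+\eps)=o(\ell)$ in position.

As we descend through the window, the carriers come into view one after another, in the order of their values $\eta$. The agents whose spheres cut a given carrier form a subarc of the feeder. Its length is within an absolute factor of the carrier's length, and its distortion is negligible. By the choice of sizes, its image occupies the slot or feeder to which the carrier belongs. Lemma~\ref{lem:cross}, with $\beta_1$ the carrier and $m_1/Q=O(\ell)$, shows that this image has distortion $O(\ell)$ and the required direction. All other agents of the window go to joints, because the comparator consists of atoms.

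The mass of the subarc is $\asymp m_*^\pm(t)L_\tau(t)$. By \eqref{eq:length}, for every slot $j$ and for $j=*$,
\begin{equation}\label{eq:mass}
m_j^\pm(t+1)\asymp m_*^\pm(t)\;m_{a^\pm(j)}(t-1)\;m_{b^\pm(j)}(t-2)\;g_2(t-\tau)\prod_{i=3}^{\tau-1}m_0(t-i).
\end{equation}
All board masses on the right are negligible, so the left side is at most $g_2(t-\tau)$. This proves (3).

Taking $j=*$ in \eqref{eq:mass} shows that $|\log(m_*^+(t)/m_*^-(t))|\le Ct$. Define
\[
y_j^\pm=\log_2(m_0/m_j^\pm),\qquad y_j=\log_2(m_0/m_j).
\]
Dividing the sum of the two cases $j=0$ of \eqref{eq:mass} by the general case gives the first inequality of \eqref{eq:rec}. The second holds because $m_j$ is within a factor $2$ of $\max(m_j^+,m_j^-)$. So these sequences form a $K$-solution, for a $K$ that does not depend on $\Lambda$ or $y^0$.

\paragraph{Step 5: Comparators.}
The spheres about a comparator's piece meet no mass. All its agents therefore see the same set, and the piece becomes an atom. The atom of size $2\ell$ arrives at a point $s$ near $s_1$, and the other at a point $s'$ near $s_1'$.

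The two entrances have the same first coordinate, and their squared distances from the first axis differ by $0.21r^2$. The boards lie within $o(\ell)$ of that axis, and $\eps\ll r^2$. Hence $s$ sees all that $s'$ sees, together with a subarc of length $\Theta(r^2)$ in slot $j=\xi_1$ of each board. Let these subarcs have masses $\omega^\pm\asymp m_j^\pm(t)$ and centers $c^\pm=\pm e_1+o(1)$. With $x'=T_{\mu_t}(s')=o(1)$, the vector $T_{\mu_t}(s)-x'$ is a positive multiple of
\[
\omega^+(c^+-x')+\omega^-(c^--x').
\]
By Lemma~\ref{lem:compute}, one of $m_j^+(t),m_j^-(t)$ exceeds the other by a factor of at least $2^K$. For $K$ large, the vector is therefore nearly parallel to the first axis, and it points toward the board with the heavier slot.

At each later station, apply the calculation of Step 3 to the segment joining the two atoms. Their difference remains nonzero and nearly parallel to the first axis, with the same orientation.

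At the last station, a positive mass of agents in the owner's window sees the nearer atom but not the farther one. These agents go to height $-H-2$ if the nearer atom has size $2\ell$, and to $-H-1$ otherwise. No other mass enters the interval that feeds the output route. Hence the comparator of board $\pm$ sends positive mass down its output route exactly when $\Delta_\pm$ was negative as the atoms passed the entrances. By Lemma~\ref{lem:compute}, this happens eventually if $\M$ reaches $\pm$, and never otherwise.

\paragraph{Step 6: Parties.}
Until an output arrives, each party sees only itself. Suppose that $\M$ reaches $-$. We show that $X$ and $Y$ move symmetrically toward their midpoint, up to a negligible error. While their distances from it lie between $0.49$ and $0.8$, both see the exit station, since $0.55^2+0.8^2<1$. Neither sees an earlier station, since $0.95^2+0.49^2>1$. Neither they nor the midpoint lie in the ball of any device.

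Mass at the exit sees both parties, which outweigh all devices. It lands within $O(\eps)$ of $(X+Y)/2$ and then joins the bridge. In one step, $(X+Y)/2$ and all members of the bridge move to within $Cg_1(t-\tau)$ of the convex hull of the previous midpoint and bridge. These errors have a negligible sum, so the midpoint and the bridge stay in place.

Apart from themselves, $X$ and $Y$ see the same agents, of total mass $b_t$, say. If $W$ is the mass of a party, then $X-Y$ is multiplied by $W/(W+b_t)$. The mass $b_t$ is negligible, but after the first arrival it is bounded below by a positive number independent of $t$. So $X$ sees $Y$ after finitely many steps, while $Z$ stays isolated. This completes the induction.

\medskip
It remains to exclude ties before time $T$. By (1)--(5) and general position, a pair at distance exactly $1$ must include a point of a filament, slot or feeder. That arc crosses the unit sphere about the other point transversally. Arcs have no atoms, so these pairs have measure zero.
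\end{proof}

\section{Finite Populations}

Proposition~\ref{prop:cont} lets a large sample follow the continuum until time $T$. After that we have no description of the light agents, and the system may run for polynomially many further steps. We must show that they cannot reverse the outcome.

For a system of $n$ agents, put $k_{ij}=\max(0,1-|x_i-x_j|^2)$ and
\[
S(t)=\frac1{n^2}\sum_{i,j}k_{ij}(t),\qquad \Phi_\varphi(t)=\frac1{n^2}\sum_{i,j}k_{ij}(t)\,\varphi(x_i(t)).
\]
The quantity $n^2(1-S)$ is the energy of~\cite{RMF08}.

\begin{lemma}\label{lem:virial}
Suppose that the agents start in a fixed ball of $\R^d$, and that $\varphi$ is convex and Lipschitz on it. Then $S$ is nondecreasing, and for $t\le t'$,
\[
\Phi_\varphi(t')\le\Phi_\varphi(t)+A\sqrt{S(t')-S(t)},
\]
where $A$ depends only on $d$, the ball and $\varphi$.
\end{lemma}
\begin{proof}
The agents stay in the ball. Consider one step, with primes for the new values and $\delta$ for increments. Write $v_i=x_i'-x_i$, $x_{ij}=x_i-x_j$ and $\varphi_i=\varphi(x_i)$. Let $\langle\cdot\rangle$ denote $n^{-2}$ times the sum over ordered pairs $(i,j)$ that see each other before the step, including $i=j$. Put
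\[
E=\langle|x_{ij}|^2\rangle,\qquad D=\langle|v_i|^2\rangle,\qquad R=\langle|v_i+v_j|^2\rangle .
\]
The update rule gives $\langle c_i\,x_{ij}\cdot v_i\rangle=-\langle c_i|v_i|^2\rangle$ for any numbers $c_i$. For a pair that sees each other,
\begin{equation}\label{eq:k}
k_{ij}'-k_{ij}=-2x_{ij}\cdot v_i+2x_{ij}\cdot v_j-|v_i-v_j|^2+\gamma_{ij},\qquad\gamma_{ij}\ge0 .
\end{equation}
For the other pairs put $\gamma_{ij}=k'_{ij}$, and let $\Gamma=n^{-2}\sum\gamma_{ij}$. Summing gives $\delta S=R+\Gamma\ge0$.

We claim that $D=O(R)$. Partition $\R^d$ into cubes of diameter $1$, and let $n_i$ count the agents in the cube of agent $i$. Expanding the terms of $R$ within each cube gives $n^{-2}\sum n_i|v_i|^2\le R/2$. For a pair that sees each other and has $n_i\le n_j$, use
\[
|v_i|^2+|v_j|^2\le2|v_i+v_j|^2+3|v_j|^2 .
\]
Each $j$ occurs in $O(n_j)$ such pairs, which proves the claim.

Now $n^2\delta\Phi_\varphi=\sum k_{ij}(\varphi_i'-\varphi_i)+\sum(k_{ij}'-k_{ij})\varphi_i'$. Divided by $n^2$, the first sum equals
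\[
-J-\langle|x_{ij}|^2(\varphi_i'-\varphi_i)\rangle=-J+O(\sqrt{ED}),
\]
where $J=\langle\varphi_j-\varphi_i'\rangle\ge0$ by Jensen's inequality. In the second sum use \eqref{eq:k}, and replace $\varphi_i'$ by $\varphi_j'$ in the term containing $x_{ij}\cdot v_j$. Since $|x_i'-x_j'|\le3$, this costs $O(\sqrt{ED})$. What remains is $O(D+\Gamma)$ by the update rule. Hence
\begin{equation}\label{eq:phi}
\delta\Phi_\varphi\le-J+O\big(\delta S+\sqrt{E\,\delta S}\big).
\end{equation}
For $\varphi(x)=|x|^2$ we have $J=E-D$, so $E\le-2\,\delta\Phi_\varphi+O(\delta S)$. Summing over time gives $\sum_tE(t)=O(1)$. For general $\varphi$, sum \eqref{eq:phi} from $t$ to $t'$ and apply the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $\mu_0$. We show that it leans left if $\M$ reaches $-$. The other case is symmetric, and the theorem then follows from Proposition~\ref{prop:machine}.

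Almost surely, the empirical measures of the sample converge weakly to $\mu_0$. By Proposition~\ref{prop:cont}, those at time $T$ converge to $\mu_T$. The agents drawn from any one party always share a position. So for large $n$ there are three groups, each a fraction $1/3+O(\eps)$ of the population, whose positions at time $T$ tend to those of the three parties. We call these groups $X,Y,Z$ accordingly.

If $|X-Y|<1$ in $\mu_T$, the groups $X$ and $Y$ see each other at time $T$. If $|X-Y|=1$ and they do not, the bridge contracts their distance by a fixed factor, and they see each other at time $T+1$. In both cases there is a time $t_0$ at which $X$ and $Y$ are within $O(\eps)$ of $(-0.8,10,0)$, and $Z$ is within $O(\eps)$ of $(1.6,10,0)$.

Let $t_1\le\infty$ be the first later time at which $Z$ sees $X$ or $Y$. Until then, each group moves by $O(\eps)$ per step, and each step puts $X$ and $Y$ within $O(\eps)$ of their previous midpoint. Thus $S(t)=5/9+O(\eps)$ for $t_0\le t\le t_1$. Apply Lemma~\ref{lem:virial} with $\varphi(x)=\max(0,x\cdot e_1+0.8)$. Its constant does not depend on $\eps$, so
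\begin{equation}\label{eq:end}
4\varphi(X)+\varphi(Z)\le2.4+O(\sqrt\eps)\qquad(t_0\le t\le t_1).
\end{equation}
Consider two cases.

\paragraph{Case 1.} $t_1=\infty$. By \eqref{eq:end}, the first coordinate of $X$ stays below $-0.2+O(\sqrt\eps)$.

\paragraph{Case 2.} $t_1<\infty$. At that time $|Z-X|=1+O(\eps)$. By \eqref{eq:end}, the point $c=(4X+Z)/5$ has first coordinate at most $-0.32+O(\sqrt\eps)$.

Measure positions along the segment from $X$ to $Z$, up to errors $O(\eps)$. If $Z$ sees both groups, all three move to position $1/3$. If it sees only one, they move to $0$, $1/3$ and $1/2$, and then all move to $5/18$. Since $c$ is at position $1/5$, their common first coordinate is at most $-0.32+2/15+O(\sqrt\eps)$.

From then on the three groups stay within $O(\eps)$ of each other, so $S=1-O(\eps)$. Lemma~\ref{lem:virial} with $\varphi(x)=x\cdot e_1$ keeps their first coordinate below $-0.18+O(\sqrt\eps)$.

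\medskip
In both cases $X$ and $Y$ see each other forever, so they coincide in the final configuration. For $\eps$ small, they hold at least $66\%$ of the agents, and their first coordinate is at most $-1/10$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Fix $\mu$ and $n$. By Proposition~\ref{prop:stop}, each of the two outcomes is a semialgebraic condition on the sample, and a description of it can be computed. Its probability can therefore be computed to any accuracy. Comparing the two probabilities to within $1/10$ at $n=n_0(\mu)$ would contradict Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}

The outcome of the HK system can be computed in polynomial time for any given population, yet its outcome for large random populations cannot be computed from their distribution. Symmetry of the interactions and a monotone energy thus force convergence without making the limit predictable. By Theorem~\ref{thm:continuum}, even in the continuum model it is undecidable whether a given agent ever moves.

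Our theorem does not settle the 2R conjecture, which concerns one family of distributions on the line. It shows that a solution cannot extend to an algorithm for all simple distributions in all dimensions. Our dimension is a large constant that we have not tried to optimize, and our distributions are singular. The natural next questions are whether the theorem holds for piecewise constant densities, and how small the dimension can be. The line is the most interesting case, since there the dynamics preserves order and leaves no room for pins.

\end{document}
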